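\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An Elementary Proof of H\"older Continuity for the Density of a One Dimensional Superprocess in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Lu and Nualart used Malliavin calculus to show that the density of a one dimensional superprocess in a random environment is H\"older continuous of every order below $1/2$ in space and $1/4$ in time. We give a short proof that starts from the weak form of the equation. Its main step is one application of It\^o's formula, which shows that the moments of the mollified solution are subsolutions of a heat equation. No conditional transition density and no regularity theory for linear SPDE is used. The proof also gives moment bounds with the endpoint exponents, under weaker hypotheses.
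\end{abstract}

\section{Introduction}

In the model of Wang \cite{W97,W98}, branching particles on the line move according to
\begin{equation}\label{particle}
d\xi_t=dB_t+\int_\R h(y-\xi_t)\,W(dt,dy).
\end{equation}
Each particle has its own Brownian motion $B$, while the Brownian sheet $W$ and the function $h\in L^2(\R)$ are common to all of them. Dawson, Vaillancourt and Wang \cite{DVW} showed that the high density limit is described by the stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
\begin{aligned}
X_t(x)={}&\mu(x)+\frac a2\int_0^t\Delta X_r(x)\,dr-\int_0^t\!\!\int_\R\nabla_x\big(h(y-x)X_r(x)\big)W(dr,dy)\\
&+\int_0^t\sqrt{X_r(x)}\,\frac{V(dr,dx)}{dx},
\end{aligned}
\end{equation}
where $V$ is a second, independent Brownian sheet and $a=1+\|h\|^2$.\footnote{In \cite{HLN} the equation is displayed with $\Delta$ in place of $\frac a2\Delta$, but the proof is based on the motion \eqref{particle}, for which $a=1+\|h\|^2$; compare \cite[Section 1]{HNX}. We allow any $a>\|h\|^2$, which also covers $a=2$, $\|h\|^2<2$.}

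Li, Wang, Xiong and Zhou \cite{LWXZ} proved that $X$ is jointly H\"older continuous, with exponents below $1/2$ in space and $1/10$ in time. Hu, Lu and Nualart \cite[Theorem 1.1]{HLN} raised $1/10$ to $1/4$. For $h$ in the Sobolev space $H_2^2(\R)$ and bounded $\mu\in L^2(\R)$, they obtained, for $p\ge1$, $0\le s<t\le T$ and $x,y\in\R$,
\begin{equation}\label{HLNbound}
E|X_t(y)-X_s(x)|^{2p}\le C(1+t^{-p})\big(|x-y|^{p-\frac12}+(t-s)^{\frac p2-\frac14}\big).
\end{equation}

Our purpose is to give an elementary proof of their theorem. All that we need from $h$ is that, for some $L<\infty$,
\begin{equation}\label{hyp}
\|h\|^2<a,\qquad \|h(\cdot+z)-h\|^2\le L|z|\quad\text{for all }z\in\R.
\end{equation}
The second condition holds for every $h\in H_2^1(\R)$, with $L=2\|h\|\|h'\|$, because $\|h(\cdot+z)-h\|$ is at most $2\|h\|$ and at most $|z|\|h'\|$. It also holds for the indicator of a bounded interval.

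\begin{theorem}\label{main}
Assume \eqref{hyp}, and let $\mu\ge0$ be bounded. Every solution of \eqref{spde} has a version which, on $(0,T]\times\R$, is jointly locally H\"older continuous with any exponent below $1/2$ in $x$ and any exponent below $1/4$ in $t$. For $p\ge1$, $0\le s\le t\le T$, $t>0$ and $x,y\in\R$, we have $E|X_s(x)|^{2p}\le C$ and
\begin{equation}\label{sharp}
E|X_t(y)-X_s(x)|^{2p}\le C\,t^{-\frac p2}\big(|x-y|^{p}+(t-s)^{\frac p2}\big).
\end{equation}
In particular, \eqref{HLNbound} holds. The constant $C$ depends only on $p$, $T$ and upper bounds for $a$, $(a-\|h\|^2)^{-1}$, $L$ and $\|\mu\|_\infty$.
\end{theorem}

The constant in \cite{HLN} is said to depend on $\mu$ only through its $L^2$ norm. Remark \ref{constant} proves this for $s\ge t/2$, and shows that for small $s$ the $L^2$ norm alone cannot suffice.

For $h=0$ the result goes back to Konno and Shiga \cite{KS} and Reimers \cite{Re}, whose analysis rests on the heat kernel. For $h\neq0$, testing the equation against the backward heat kernel leaves a stochastic integral against $W$ which behaves like the divergent integral $\int_0^t(t-r)^{-1/2}dW_r$. Lee, Mueller and Xiong \cite{LMX} point this out for a related model, and turn to Krylov's $L_p$ theory \cite{Kr}. The papers \cite{LWXZ} and \cite{HLN} instead represent $X$ through the transition density of \eqref{particle} conditioned on $W$. This random kernel is then estimated by $L_p$ theory in \cite{LWXZ} and by Malliavin calculus in \cite{HLN}. Hu, Nualart and Xia \cite{HNX} carry the Malliavin approach over to a multidimensional model.

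We keep the Gaussian kernel, but spend only a part of the Laplacian on it. Write
\begin{equation}\label{split}
a=\kappa+b,\qquad \kappa=\tfrac12\big(a-\|h\|^2\big)>0,\qquad b=\|h\|^2+\kappa .
\end{equation}
The test function is a backward heat kernel of diffusivity $\kappa$. The remaining diffusivity $b$ stays in the equation, and in It\^o's formula for an even power it absorbs the divergent part of the $W$ integral. What is left is a commutator, no larger than the branching term.

The ingredients of this argument are familiar. Absorbing gradient noise by the Laplacian is the usual role of the parabolicity condition, as in \cite{Kr}. The commutator bound is of the kind used by Friedrichs and by DiPerna and Lions \cite{DL}. H\"older norms with values in $L^n(\Omega)$ were used for equations with gradient noise by Du and Liu \cite{DuLiu}. Reading H\"older continuity from the derivatives of a smoothing semigroup is classical \cite[Chapter V]{St}. Our contribution is to combine them through the splitting \eqref{split}.

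Section 2 defines solutions and bounds the quadratic variation. Section 3 contains the main estimate. Sections 4 and 5 deduce the continuity in space and in time, and the proof of Theorem \ref{main} is completed in Section 5.

We write $\|\cdot\|$ for the norm of $L^2(\R)$, $\|\cdot\|_\infty$ for the supremum norm, $\|\cdot\|_n$ for the norm of $L^n(\Omega)$, and $\langle f,\phi\rangle=\int_\R f\phi\,dx$. Throughout, $n\ge2$ is an even integer. The centered Gaussian density of variance $\tau$ is $g_\tau$, and $P_\tau f=g_\tau*f$. Primes and $\partial$ denote space derivatives. The letter $C$ stands for constants depending only on $n$ and the quantities listed in Theorem \ref{main}. They never depend on the mollification parameter $\sigma$.

\section{Preliminaries}

Let $W$ and $V$ be independent Brownian sheets with respect to a common filtration, and put $w(x)=1/\cosh x$. A \emph{solution} of \eqref{spde} is a nonnegative predictable field $X$ with $X_0=\mu$ and $\int_0^T\langle X_r,w\rangle^2dr<\infty$ a.s., such that for every $\phi\in C_c^\infty(\R)$ and $t\in[0,T]$, almost surely,
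\begin{equation}\label{weak}
\langle X_t,\phi\rangle=\langle\mu,\phi\rangle+\frac a2\int_0^t\langle X_r,\phi''\rangle\,dr+N_t(\phi),
\end{equation}
where
\[
N_t(\phi)=\int_0^t\!\!\int_\R\langle X_r,h(y-\cdot)\phi'\rangle W(dr,dy)+\int_0^t\!\!\int_\R\sqrt{X_r(z)}\,\phi(z)V(dr,dz).
\]
The growth condition is automatic if the total mass is a.s.\ bounded on $[0,T]$, as it is for the superprocess, or if $\sup_{t,x}EX_t(x)^2<\infty$. Since \eqref{weak} sees $X_t$ only up to Lebesgue null sets, a \emph{version} of $X$ means a field which, for each $t$, a.s.\ agrees with $X_t$ almost everywhere.

The continuous local martingale $N(\phi)$ has quadratic variation $\int_0^tQ_r(\phi)\,dr$, where
\begin{equation}\label{Q}
Q_r(\phi)=\int_\R\langle X_r,h(y-\cdot)\phi'\rangle^2dy+\langle X_r,\phi^2\rangle
\le\|h\|^2\langle X_r,|\phi'|\rangle^2+\langle X_r,\phi^2\rangle
\end{equation}
by Minkowski's inequality. Call a smooth function \emph{admissible} if it and its first two derivatives are bounded in absolute value by a multiple of $w$. The first lemma serves only to justify later computations.

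\begin{lemma}\label{apriori}
Equation \eqref{weak} holds for admissible $\phi$, and for every $n$,
\[
\sup_{t\le T,\,x\in\R}\|w*X_t(x)\|_n<\infty.
\]
\end{lemma}

\begin{proof}
Apply \eqref{weak} to $\phi\chi(\cdot/j)$, where $\chi$ is a smooth cutoff, equal to $1$ near $0$ and nonincreasing in $|x|$. As $j\to\infty$, the right side converges in probability, by \eqref{Q} and dominated convergence. For $\phi=w$ the left side converges monotonically, so $\langle X_t,w\rangle<\infty$ a.s. For general $\phi$ it then converges by domination.

Now take $\phi=w(x-\cdot)$, and note that $|w'|,|w''|\le w\le1$. The nonnegative semimartingale $S_t=w*X_t(x)$ has $S_0\le\pi\|\mu\|_\infty$, drift at most $aS_t/2$, and quadratic variation rate at most $\|h\|^2S_t^2+S_t$. It\^o's formula, localization, Gronwall's lemma and Fatou's lemma give $E(1+S_t)^n\le(1+\pi\|\mu\|_\infty)^ne^{Ct}$.
\end{proof}

Each derivative of $g_\tau$ is bounded by a multiple of $w$, uniformly for $\tau$ in a compact subset of $(0,\infty)$. For such $\tau$, therefore, $P_\tau X_r(x)$ is smooth in $x$, and it and each of its derivatives have moments of all orders, bounded in $(\tau,r,x)$.

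We may also let the test function depend on time. If $\phi_r$ and $\dot\phi_r=\partial\phi_r/\partial r$ are admissible uniformly in $r$, then
\begin{equation}\label{timedep}
d\langle X_r,\phi_r\rangle=\big\langle X_r,\dot\phi_r+\tfrac a2\phi_r''\big\rangle\,dr+dN_r,
\end{equation}
where $N$ is a martingale with quadratic variation rate $Q_r(\phi_r)$. To see this, write $\phi_r=\phi_0+\int_0^r\dot\phi_\rho\,d\rho$, apply \eqref{weak} to $\phi_0$ on $[0,r]$ and to $\dot\phi_\rho$ on $[\rho,r]$, and use the stochastic Fubini theorem \cite[Theorem 2.6]{Wa}. The required square integrability follows from Lemma \ref{apriori}.

The next lemma separates the singular part of $Q_r$ from the rest.

\begin{lemma}\label{comm}
Let $k\in\{0,1\}$, $\tau>0$, $x\in\R$ and $\phi=g_\tau^{(k)}(x-\cdot)$. Then
\begin{equation}\label{Qbound}
Q_r(\phi)\le b\,\big|\partial^{k+1}P_\tau X_r(x)\big|^2+C\tau^{-k-\frac12}\big(1+P_{2\tau}X_r(x)\big)^2 .
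\end{equation}
\end{lemma}

\begin{proof}
Write $h(y-z)=h(y-x)+[h(y-z)-h(y-x)]$. By Minkowski's inequality and \eqref{hyp},
\[
\Big(\int_\R\langle X_r,h(y-\cdot)\phi'\rangle^2dy\Big)^{\frac12}
\le\|h\|\,|\langle X_r,\phi'\rangle|+\sqrt L\int_\R|x-z|^{\frac12}|\phi'(z)|X_r(z)\,dz .
\]
Here $|\langle X_r,\phi'\rangle|=|\partial^{k+1}P_\tau X_r(x)|$. By scaling,
\[
|z|^{\frac12}|g_\tau^{(k+1)}(z)|\le C\tau^{-\frac k2-\frac14}g_{2\tau}(z),\qquad
g_\tau^{(k)}(z)^2\le C\tau^{-k-\frac12}g_{2\tau}(z).
\]
So the last integral is at most $C\tau^{-k/2-1/4}P_{2\tau}X_r(x)$, and $\langle X_r,\phi^2\rangle\le C\tau^{-k-1/2}P_{2\tau}X_r(x)$. Conclude with the inequality $(\|h\|\alpha+\beta)^2\le b\alpha^2+(b/\kappa)\beta^2$.
\end{proof}

\section{Moment estimates}

For $\sigma>0$ let
\[
M_\sigma(r)=\sup_{x\in\R}\|1+P_\sigma X_r(x)\|_n^2 .
\]
By Lemma \ref{apriori} this is a bounded function of $r\in[0,T]$. It is measurable, since the supremum may be taken over rational $x$. The following lemma is the heart of the proof.

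\begin{lemma}\label{key}
For $k\in\{0,1\}$, $\sigma>0$, $t\in[0,T]$ and $x\in\R$,
\begin{equation}\label{keyineq}
\|\partial^kP_\sigma X_t(x)\|_n^2\le\|\partial^kP_{\sigma+\kappa t}\mu\|_\infty^2+C\int_0^t\frac{M_\sigma(r)}{(\sigma+\kappa(t-r))^{k+\frac12}}\,dr .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le r\le t$ put
\[
\tau(r)=\sigma+\kappa(t-r),\qquad \phi_r=g^{(k)}_{\tau(r)}(x-\cdot),\qquad U_r(x)=\langle X_r,\phi_r\rangle=\partial^kP_{\tau(r)}X_r(x).
\]
Since $\dot\phi_r=-\frac\kappa2\phi_r''$, formula \eqref{timedep} reads
\[
dU_r(x)=\tfrac b2U_r''(x)\,dr+dN_r .
\]
Apply It\^o's formula to $U_r(x)^n$ and take expectations. Because
\[
nU^{n-1}U''=(U^n)''-n(n-1)U^{n-2}(U')^2,
\]
the function $u(r,x)=EU_r(x)^n$ satisfies, in time-integrated form,
\begin{equation}\label{heat}
\frac{\partial u}{\partial r}=\frac b2u''+q,\qquad
q(r,x)=\binom n2E\Big[U_r(x)^{n-2}\big(Q_r(\phi_r)-b\,U_r'(x)^2\big)\Big].
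\end{equation}
As $\tau(r)\in[\sigma,\sigma+\kappa T]$, Lemma \ref{apriori} shows that the stochastic integral has mean zero, that we may differentiate under the expectation, and that $u,u',u'',q$ are bounded on $[0,t]\times\R$. In particular,
\[
m=\sup_{r\le t,\,x\in\R}\|U_r(x)\|_n<\infty .
\]

The term $-b\,U_r'(x)^2$ in \eqref{heat} cancels the first term of \eqref{Qbound}. For the second term, we have $1+P_{2\tau}X_r=P_{2\tau-\sigma}(1+P_\sigma X_r)$, so that $\|1+P_{2\tau}X_r(x)\|_n^2\le M_\sigma(r)$ whenever $\tau\ge\sigma$. Since $U^{n-2}\ge0$, H\"older's inequality gives
\[
q(r,x)\le Cm^{n-2}\tau(r)^{-k-\frac12}M_\sigma(r).
\]
Insert this in Duhamel's formula for \eqref{heat},
\[
u(r,\cdot)=P_{br}u(0,\cdot)+\int_0^rP_{b(r-\rho)}q(\rho,\cdot)\,d\rho,
\]
and take the supremum over $r\le t$ and $x$. We get
\[
m^n\le\|U_0\|_\infty^n+Cm^{n-2}\int_0^t\tau(r)^{-k-\frac12}M_\sigma(r)\,dr .
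\]
We may assume $m>0$. Divide by $m^{n-2}$ and use $\|U_0\|_\infty\le m$. This proves \eqref{keyineq}, because $U_t=\partial^kP_\sigma X_t$ and $U_0=\partial^kP_{\sigma+\kappa t}\mu$.
\end{proof}

\begin{proposition}\label{smooth}
For $\sigma>0$, $t\in(0,T]$ and $x\in\R$,
\begin{align}
\|P_\sigma X_t(x)\|_n&\le C,\label{d0}\\
\|\partial P_\sigma X_t(x)\|_n&\le Ct^{-\frac14}\sigma^{-\frac14},\label{d1}\\
\|\partial^2P_\sigma X_t(x)\|_n&\le Ct^{-\frac14}\sigma^{-\frac34}.\label{d2}
\end{align}
\end{proposition}

\begin{proof}
Lemma \ref{key} with $k=0$ gives
\begin{equation}\label{gronwall}
M_\sigma(t)\le C+C\int_0^t(t-r)^{-\frac12}M_\sigma(r)\,dr .
\end{equation}
Substituting this inequality into itself once yields $M_\sigma(t)\le C+C\int_0^tM_\sigma(r)\,dr$. Since $M_\sigma$ is bounded, Gronwall's lemma gives $M_\sigma\le C$, and hence \eqref{d0}.

Next, $\int_\R|g_\tau'|\,dx\le\tau^{-1/2}$, so Lemma \ref{key} with $k=1$ gives
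\[
\|\partial P_\sigma X_t(x)\|_n^2\le\frac{\|\mu\|_\infty^2}{\sigma+\kappa t}+C\int_0^t\big(\sigma+\kappa(t-r)\big)^{-\frac32}dr
\le C(t\sigma)^{-\frac12}+C\sigma^{-\frac12}.
\]
This is \eqref{d1}, as $t\le T$. Finally, \eqref{d2} follows from \eqref{d1} and the identity $\partial^2P_\sigma X_t=g_{\sigma/2}'*\partial P_{\sigma/2}X_t$.
\end{proof}

\section{H\"older continuity in space}

We first remove the mollification.

\begin{lemma}\label{version}
There is a version of $X$ such that, for $\sigma>0$, $t\in(0,T]$ and $x\in\R$,
\begin{equation}\label{approx}
\|X_t(x)\|_n\le C,\qquad \|X_t(x)-P_\sigma X_t(x)\|_n\le Ct^{-\frac14}\sigma^{\frac14}.
\end{equation}
\end{lemma}

\begin{proof}
For $0<\varepsilon<\sigma$, the heat equation and \eqref{d2} give
\[
\|P_\sigma X_t(x)-P_\varepsilon X_t(x)\|_n\le\frac12\int_\varepsilon^\sigma\|\partial^2P_\tau X_t(x)\|_n\,d\tau\le Ct^{-\frac14}\sigma^{\frac14}.
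\]
Thus $P_\varepsilon X_t(x)$ converges as $\varepsilon\to0$ in every $L^n(\Omega)$, uniformly in $x$. The limit $\widetilde X_t(x)$ is an a.s.\ limit along $\varepsilon=2^{-j}$, so it can be chosen predictable. It satisfies $\|\widetilde X_t(x)\|_n\le C$ and $\|\widetilde X_t(x)-P_\sigma X_t(x)\|_n\le Ct^{-1/4}\sigma^{1/4}$. For $\phi\in C_c^\infty(\R)$ we have, with limits in probability,
\[
\langle\widetilde X_t,\phi\rangle=\lim_{\varepsilon\to0}\langle P_\varepsilon X_t,\phi\rangle=\lim_{\varepsilon\to0}\langle X_t,P_\varepsilon\phi\rangle=\langle X_t,\phi\rangle .
\]
Using countably many $\phi$, we see that $\widetilde X$ is a version of $X$.
\end{proof}

From now on $X$ denotes this version, with $X_0=\mu$.

\begin{proposition}\label{space}
For $t\in(0,T]$ and $x,y\in\R$,
\[
\|X_t(y)-X_t(x)\|_n\le Ct^{-\frac14}|x-y|^{\frac12}.
\]
\end{proposition}

\begin{proof}
By \eqref{approx} and \eqref{d1}, the left side is at most $Ct^{-1/4}(\sigma^{1/4}+|x-y|\sigma^{-1/4})$ for every $\sigma>0$. Choose $\sigma=|x-y|^2$.
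\end{proof}

\section{H\"older continuity in time}

\begin{proposition}\label{time}
For $0\le s<t\le T$ and $x\in\R$,
\[
\|X_t(x)-X_s(x)\|_n\le Ct^{-\frac14}(t-s)^{\frac14}.
\]
\end{proposition}

\begin{proof}
If $s<t/2$, then $(t-s)/t>1/2$, and the first bound in \eqref{approx}, together with the boundedness of $\mu$, is enough. So let $s\ge t/2$, and put $\sigma=t-s$ and $\phi=g_\sigma(x-\cdot)$. By \eqref{approx}, it suffices to bound
\[
P_\sigma X_t(x)-P_\sigma X_s(x)=\frac a2\int_s^t\partial^2P_\sigma X_r(x)\,dr+N_t(\phi)-N_s(\phi).
\]
By \eqref{d2}, the integral has $L^n(\Omega)$ norm at most $Ct^{-1/4}\sigma^{1/4}$. Lemma \ref{comm} with $k=0$, together with \eqref{d0} and \eqref{d1}, gives $\|Q_r(\phi)\|_{n/2}\le Ct^{-1/2}\sigma^{-1/2}$ for $r\in[s,t]$. The Burkholder--Davis--Gundy and Minkowski inequalities now give
\[
\|N_t(\phi)-N_s(\phi)\|_n^2\le C\int_s^t\|Q_r(\phi)\|_{n/2}\,dr\le Ct^{-\frac12}\sigma^{\frac12}.\qedhere
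\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take an even integer $n\ge2p$. The moment bound follows from \eqref{approx}, and \eqref{sharp} follows from Propositions \ref{space} and \ref{time}.

If $|x-y|\le1$, then \eqref{sharp} implies \eqref{HLNbound}, because $t^{-p/2}\le1+t^{-p}$, $|x-y|^p\le|x-y|^{p-1/2}$ and $(t-s)^{1/4}\le T^{1/4}$. If $|x-y|>1$, then \eqref{HLNbound} follows from the moment bound.

Finally, on every compact subset of $(0,T]\times\R$ and for every $n$, the increments of $X$ are bounded in $L^n(\Omega)$ by a multiple of $|x-y|^{1/2}+|t-s|^{1/4}$. Kolmogorov's criterion \cite[Theorem 1.4.1]{Ku} then provides a modification which is locally H\"older continuous with any exponents below $1/2$ in $x$ and $1/4$ in $t$.
\end{proof}

\begin{remark}[Dependence of the constant on $\mu$]\label{constant}
(i) The constant in \eqref{HLNbound} cannot be controlled by $\|\mu\|$ alone. Take $h=0$, $a=1$ and $\mu=\lambda\mathbf 1_{[0,\lambda^{-2}]}$, so that $\|\mu\|=1$. Then $X$ is super-Brownian motion, and $EX_t=P_t\mu$. At the midpoint $x$ of the interval, $EX_s(x)\to\lambda$ as $s\to0$, whereas $EX_T(x)\le\|g_T\|$. So for $t=T$ and $y=x$, the left side of \eqref{HLNbound} is unbounded as $s\to0$ and then $\lambda\to\infty$.

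(ii) For $s\ge t/2$, the norm $\|\mu\|$ does suffice. The constants in Lemmas \ref{comm} and \ref{key} do not involve $\mu$, and $\|\partial^kP_\tau\mu\|_\infty^2\le\|g_\tau^{(k)}\|^2\|\mu\|^2$. Let $C$ now depend on $\|\mu\|$ instead of $\|\mu\|_\infty$. The first term on the right of \eqref{gronwall} becomes $Ct^{-1/2}$, and the same iteration gives $M_\sigma(t)\le Ct^{-1/2}$. Lemma \ref{key} with $k=1$ then gives
\[
\|\partial P_\sigma X_t(x)\|_n^2\le C(\sigma+\kappa t)^{-\frac32}+C\int_0^t\big(\sigma+\kappa(t-r)\big)^{-\frac32}r^{-\frac12}dr\le Ct^{-1}\sigma^{-\frac12},
\]
as one sees by splitting the integral at $t/2$. Thus Proposition \ref{smooth} holds with an extra factor $t^{-1/4}$ in each bound. So do Lemma \ref{version}, Proposition \ref{space} and, for $s\ge t/2$, Proposition \ref{time}, with unchanged proofs. This gives \eqref{sharp} with $t^{-p}$ in place of $t^{-p/2}$, as well as $E|X_t(x)|^{2p}\le Ct^{-p/2}$. As before, \eqref{HLNbound} follows.
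\end{remark}

\end{document}
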